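\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sorted}{\trianglelefteq}

\title{On the inclusion probabilities in self-organizing caches and lists:\\ CLIMB is better than LRU}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical self-organizing rules for caches and lists are compared under independent requests. For every request distribution and every cache size, the stationary miss probability of CLIMB is at most that of LRU, with equality only in trivial cases. This settles the LRU case of the optimality conjecture for CLIMB, which is known to be false in general. Likewise, the search cost of the transposition rule is stochastically smaller than that of the move-to-front rule; Rivest (1976) had compared the means. Both results follow from a coupling under which every pair of items misordered by the first rule is also misordered by the second. Among the multi-level policies that lie between FIFO and CLIMB, only CLIMB is never worse than LRU. We also show that the miss probability of LRU is monotone in the request distribution with respect to the likelihood ratio order.

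\medskip
\noindent\textit{Keywords:} cache replacement; likelihood ratio order; majorization; move-to-front rule; successive sampling; transposition rule; weak order
\end{abstract}

\section{Introduction and main results}\label{sec1}

Suppose items $1,\ldots,N$ are requested one at a time, independently, with probabilities $\alpha=(\alpha_1,\ldots,\alpha_N)$. For the analysis we label the items so that $\alpha_1\geq\cdots\geq\alpha_N>0$. A \emph{cache} holds $n<N$ items in a row, and a request for any other item is a \emph{miss}. Under the \emph{least recently used} (LRU) policy, the requested item is put in front, and on a miss the last item is dropped. The \emph{first in, first out} (FIFO) policy does the same on a miss and does nothing otherwise. Under \emph{CLIMB}, a requested item in the cache trades places with its predecessor, if it has one, and a requested item outside the cache replaces the last item. When applied to a \emph{list}, that is, an ordering $\sigma=(\sigma_1,\ldots,\sigma_N)$ of all the items, LRU is called the \emph{move-to-front} rule and CLIMB the \emph{transposition} rule.

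The stationary distributions are classical \cite{ABK,ACK,Hen,Riv}. The stationary move-to-front list $L$ is obtained by \emph{successive sampling}, in which each entry is drawn from the remaining items with probabilities proportional to $\alpha$:
\begin{equation}\label{luce}
\Pr(L=\sigma)=\prod_{l=1}^N\frac{\alpha_{\sigma_l}}{\alpha_{\sigma_l}+\cdots+\alpha_{\sigma_N}}.
\end{equation}
Its first $n$ entries form the stationary LRU cache. For real numbers $a_1\geq\cdots\geq a_N$, let $X^a$ be a random list with
\begin{equation}\label{prod}
\Pr(X^a=\sigma)\propto\prod_{l=1}^N\alpha_{\sigma_l}^{a_l}.
\end{equation}
The stationary transposition list $T$ is the case $a_l=N-l$. The stationary CLIMB cache consists of the first $n$ entries of $X^a$ with $a_l=\max\{n+1-l,0\}$. For FIFO, one takes $a_l=1$ if $l\leq n$ and $a_l=0$ otherwise.

For a random list $X$, let $\pi^X_i(n)$ be the probability that item $i$ is among the first $n$ entries. These inclusion probabilities determine the miss probability
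\[
M^X(n)=\sum_{i=1}^N\alpha_i\bigl(1-\pi_i^X(n)\bigr).
\]
We use the superscript $a$ for $X^a$, and $C$ and $F$ for the CLIMB and FIFO caches of size $n$. Note that $M^X(n)$ is also the probability that the \emph{search cost}, the position in $X$ of the next requested item, exceeds $n$.

CLIMB was long conjectured to be optimal among finite-memory policies; see Aven, Boguslavsky and Kogan \cite{ABK} and Aven, Coffman and Kogan \cite{ACK}. Gast and Van Houdt \cite{GVH} refute this conjecture using a multi-level policy. Their example leaves untouched its most familiar case,
\begin{equation}\label{conj}
M^C(n)\leq M^L(n),
\end{equation}
which is supported by numerical experience (see \cite{ACK,ST}) but, to our knowledge, has not been proved. The situation for lists is similar. Confirming a conjecture of McCabe \cite{McC}, Rivest \cite{Riv} shows that transposition has a smaller mean search cost than move-to-front, that is,
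\begin{equation}\label{rivest}
\sum_{n=1}^{N-1}M^T(n)\leq\sum_{n=1}^{N-1}M^L(n).
\end{equation}
His own conjecture, that transposition is optimal among memoryless rules, is false \cite{ANW}. Kan and Ross \cite{KR} and Phelps and Thomas \cite{PT} obtain optimality results when all but one of the $\alpha_i$ are equal. Gamarnik and Mom\v{c}ilovi\'c \cite{GM} determine the logarithmic asymptotics of $M^T(n)$ for two families of distributions. Recently, Coester \cite{Coe} proved that the mean search cost of transposition is within one of that of the sorted list; see also Mizgerd \cite{Miz}. None of these results compares the individual terms of (\ref{rivest}) for general $\alpha$.

More is known about FIFO. Van den Berg and Gandolfi \cite{BG} derive $M^L(n)\leq M^F(n)$ from the FKG inequality. The FIFO cache is a rejective sample in the sense of H\'ajek, and in that setting Yu \cite{Yu} uses the likelihood ratio order to obtain the stronger statement
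\begin{equation}\label{yu}
\pi^F(n)\prec\pi^L(n).
\end{equation}
Here $\prec$ denotes majorization: $x\prec y$ if the two vectors have the same total and, for each $r$, the $r$ largest coordinates of $x$ add up to no more than those of $y$.

We shall extend (\ref{yu}) to the right and deduce (\ref{conj}). The comparison holds at the level of whole lists. Let
\[
\Inv(\sigma)=\{(i,j): i<j,\ j\text{ precedes }i\text{ in }\sigma\}
\]
be the set of misordered pairs; inclusion of these sets is the weak order on permutations. For random lists, write $X\sorted Y$ if they can be coupled so that $\Inv(X)\subseteq\Inv(Y)$ almost surely. To include CLIMB in this framework, let $C$ be the list that starts with the stationary CLIMB cache of size $n$ and continues by successive sampling from the other items.

\begin{theorem}\label{thm1}
For every $\alpha$ and every $1\leq n<N$,
\begin{align}
C&\sorted L, & T&\sorted L,\label{weak}\\
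\pi^L(n)&\prec\pi^C(n), & \pi^L(n)&\prec\pi^T(n),\label{maj}\\
M^C(n)&\leq M^L(n), & M^T(n)&\leq M^L(n).\label{miss}
\end{align}
If $\alpha$ is not uniform, then the first inequality in \textup{(\ref{miss})} is strict for $n\geq2$, and the second is strict for $N\geq3$.
\end{theorem}

The exceptions are necessary, since the two policies coincide when $n=1$ and the two list rules coincide when $N=2$. Under the coupling in (\ref{weak}), each item held by CLIMB but not by LRU is at least as popular as each item held by LRU but not by CLIMB (Lemma~\ref{lem1} below). For lists, (\ref{miss}) says that (\ref{rivest}) holds term by term, which gives the following.

\begin{corollary}
The stationary search cost is stochastically smaller under transposition than under move-to-front. Thus, if an access to position $l$ costs $\phi(l)$ for any nondecreasing $\phi$, the mean cost of transposition is at most that of move-to-front. It is strictly smaller if $N\geq3$, $\alpha$ is not uniform and $\phi$ is not constant.
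\end{corollary}

Theorem~\ref{thm1} is proved in Section~\ref{sec2}. The plan is that of Yu \cite{Yu}: a likelihood ratio comparison with successive sampling gives a stochastic ordering of the samples, and hence majorization. However, the multivariate likelihood ratio order used there fails between CLIMB and LRU, as we show at the end of that section. We compare likelihood ratios one draw at a time instead. The main step, Proposition~\ref{prop1}, shows that these conditional comparisons can be combined, even though the two lists leave different items available for later draws.

The next result identifies exactly which laws of the form (\ref{prod}) improve on LRU.

\begin{theorem}\label{thm2}
Fix $a_1\geq\cdots\geq a_N$ and $1\leq n<N$. The following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $a_l-a_{l+1}\geq1$ for $l=1,\ldots,n$;
\item[\textup{(b)}] $\pi^L(m)\prec\pi^a(m)$ for all $\alpha$ and all $m\leq n$;
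\item[\textup{(c)}] $M^a(m)\leq M^L(m)$ for all $\alpha$ and all $m\leq n$.
\end{itemize}
If $a_l-a_{l+1}\leq1$ for $l=1,\ldots,n$, then they are also equivalent to
\begin{itemize}
\item[\textup{(d)}] $M^a(n)\leq M^L(n)$ for all $\alpha$.
\end{itemize}
\end{theorem}

In the multi-level FIFO and random replacement policies of \cite{GVH}, the cache is divided into levels $1,\ldots,h$. An item enters at level $1$ and rises one level with each request, up to level $h$. The stationary law is (\ref{prod}), where $a_l$ is the level of position $l$ and $a_l=0$ outside the cache. All the differences $a_l-a_{l+1}$ are then $0$ or $1$. By Theorem~\ref{thm2}, CLIMB ($h=n$) is the only such policy that is never worse than LRU. In particular, any of them that beats CLIMB for one $\alpha$ loses to LRU for another.

Our method also applies to the dependence of LRU on $\alpha$, which we now display in the notation. Fill and Holst \cite{FH} conjectured that $M^L(n;\alpha)$ decreases as $\alpha$ increases in the majorization order. Hildebrand \cite{Hil} disproved this; see also Vanichpun and Makowski \cite{VM}. Long \cite{Long} recently showed that monotonicity does hold along line segments starting at the uniform distribution. It holds in fact for the likelihood ratio order.

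\begin{theorem}\label{thm3}
Let $\beta\neq\alpha$ be a positive probability vector with $\beta_1/\alpha_1\geq\cdots\geq\beta_N/\alpha_N$. Then, for $1\leq n<N$,
\[
\pi^L(n;\alpha)\prec\pi^L(n;\beta),\qquad M^L(n;\beta)<M^L(n;\alpha).
\]
\end{theorem}

Any two points of one of Long's segments are ordered in this way, because $(1+\theta'x)/(1+\theta x)$ increases in $x>-1$ when $0\leq\theta<\theta'\leq1$. So are any two Zipf distributions $\alpha_i\propto i^{-s}$, $s\geq0$. Hence the miss probability of LRU strictly decreases in the Zipf exponent for every cache size.

Theorems~\ref{thm2} and~\ref{thm3} are derived in Section~\ref{sec3} from the tools of Section~\ref{sec2}.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

The relation $\sorted$ is transitive, since two couplings can be glued along their common marginal. It is also preserved by mixtures. For $1\leq r,n\leq N$, put
\[
K_{r,n}(\sigma)=\#\{l\leq n:\sigma_l\leq r\},
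\]
and for a random list $X$ put
\[
\Delta^X_r(n)=\E K_{r,n}(X)-\E K_{r,n}(L)=\sum_{i=1}^r\bigl(\pi_i^X(n)-\pi_i^L(n)\bigr).
\]
Since $\Delta^X_N(n)=0$, summation by parts gives
\begin{equation}\label{abel}
M^L(n)-M^X(n)=\sum_{r=1}^{N-1}(\alpha_r-\alpha_{r+1})\,\Delta^X_r(n).
\end{equation}
Our first lemma connects the weak order with these quantities.

\begin{lemma}\label{lem1}
Suppose $\Inv(\sigma)\subseteq\Inv(\tau)$, and let $A$ and $B$ be the sets of the first $n$ entries of $\sigma$ and $\tau$. Then $i<j$ whenever $i\in A\setminus B$ and $j\in B\setminus A$. Consequently, $K_{r,n}(\sigma)\geq K_{r,n}(\tau)$ for all $r$.
\end{lemma}

\begin{proof}
Item $i$ precedes $j$ in $\sigma$ and follows it in $\tau$. If $j<i$, then $(j,i)$ lies in $\Inv(\sigma)$ but not in $\Inv(\tau)$, a contradiction. The second claim follows because $A\setminus B$ and $B\setminus A$ have the same size.
\end{proof}

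We next examine what happens when only the first draw of successive sampling is restricted. Let $L^{(r)}$ have the conditional law of $L$ given $L_1\leq r$, and write $s_r=\alpha_1+\cdots+\alpha_r$. Thus $L^{(r)}$ starts with item $i\leq r$ with probability $\alpha_i/s_r$, and continues by successive sampling from all the other items.

\begin{lemma}\label{lem2}
We have $L^{(r)}\sorted L$ for $1\leq r\leq N$. If $1\leq r,n<N$, then $\E K_{r,n}(L^{(r)})>\E K_{r,n}(L)$.
\end{lemma}

\begin{proof}
We use the standard exponential representation (see, e.g., \cite{FH}). Let $\xi_1,\ldots,\xi_N$ be independent exponential variables with rates $\alpha_1,\ldots,\alpha_N$. Listing the items in increasing order of $\xi_i$ produces $L$. Let $I$ be the index of the smallest of $\xi_1,\ldots,\xi_r$, and define
\[
\xi_i'=\begin{cases}\xi_i-\xi_I,& i\leq r,\\ \xi_i,& i>r.\end{cases}
\]
Let $L'$ list the items in increasing order of $\xi'_i$. Since $\xi'_I=0$, its first entry is $I$, and $\Pr(I=i)=\alpha_i/s_r$ for $i\leq r$. Given $I=i$, the variables $\xi'_j$, $j\neq i$, are independent exponentials with rates $\alpha_j$. For $j\leq r$ this is the lack of memory property, and the variables with $j>r$ are independent of $\xi_1,\ldots,\xi_r$. Hence $L'$ has the law of $L^{(r)}$.

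For $i<j$, the amount subtracted from $\xi_i$ is at least that subtracted from $\xi_j$. Therefore $\xi'_j<\xi'_i$ implies $\xi_j<\xi_i$, and $\Inv(L')\subseteq\Inv(L)$.

By Lemma~\ref{lem1}, $K_{r,n}(L')\geq K_{r,n}(L)$ almost surely. With positive probability, $\xi_i\in(3,4)$ for all $i\leq r$ and $\xi_j\in(1,2)$ for all $j>r$. On this event the items $1,\ldots,r$ come last in $L$ and first in $L'$. If $r,n<N$, we then have
\[
K_{r,n}(L')=\min\{r,n\}>\max\{0,r+n-N\}=K_{r,n}(L).\qedhere
\]
\end{proof}

We can now state the comparison principle. For a sequence $u=(u_1,\ldots,u_{l-1})$ of distinct items, possibly empty, with which $X$ begins with positive probability, let
\[
t_i(u)=\Pr(X_l=i\mid X_1=u_1,\ldots,X_{l-1}=u_{l-1}),\qquad i\notin u.
\]
The condition of interest is
\begin{equation}\label{lr}
\frac{t_i(u)}{\alpha_i}\geq\frac{t_j(u)}{\alpha_j}\qquad\text{for all } i<j \text{ not in } u.
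\end{equation}
It says that, after the same initial segment $u$, the next entry of $X$ is smaller than that of $L$ in the likelihood ratio order.

\begin{proposition}\label{prop1}
If \textup{(\ref{lr})} holds for every such $u$, then $X\sorted L$, and so $\Delta^X_r(n)\geq0$ for all $r$ and $n$. If in addition
\begin{equation}\label{strict}
\frac{\Pr(X_1=r)}{\alpha_r}>\frac{\Pr(X_1=r+1)}{\alpha_{r+1}}
\end{equation}
for some $r<N$, then $\Delta^X_r(n)>0$ for this $r$ and all $1\leq n<N$.
\end{proposition}

\begin{proof}
We prove $X\sorted L$ by induction on $N$, the case $N=1$ being trivial. Let $Y$ be the list whose first entry has the law of $X_1$ and which continues by successive sampling.

Fix $i$ with $\Pr(X_1=i)>0$. Given $X_1=i$, the list $(X_2,\ldots,X_N)$ satisfies the hypothesis on the other $N-1$ items, with their probabilities renormalized. By induction, it can be coupled with successive sampling from these items so that its set of misordered pairs is contained in that of the latter. Placing $i$ in front adds the same pairs to both sets. Mixing over $i$, we obtain $X\sorted Y$.

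Now put $c_i=\Pr(X_1=i)/\alpha_i$, $c_{N+1}=0$, and
\[
w_r=(c_r-c_{r+1})s_r,\qquad r=1,\ldots,N.
\]
These weights are nonnegative, by (\ref{lr}) with $u$ empty. For each $i$,
\[
\sum_{r=i}^N w_r\frac{\alpha_i}{s_r}=\alpha_ic_i=\Pr(Y_1=i),
\]
and summing over $i$ shows that $\sum_r w_r=1$. Thus $Y$ and the mixture of $L^{(1)},\ldots,L^{(N)}$ with weights $w_1,\ldots,w_N$ have the same law of the first entry. Both continue by successive sampling, so they have the same law. Lemma~\ref{lem2} gives $Y\sorted L$, and hence $X\sorted L$.

Finally, Lemmas~\ref{lem1} and~\ref{lem2} yield
\[
\Delta^X_r(n)\geq\Delta^Y_r(n)=\sum_{k=1}^N w_k\,\Delta_r^{L^{(k)}}(n)\geq w_r\,\Delta_r^{L^{(r)}}(n)\geq0.
\]
Under (\ref{strict}) we have $w_r>0$, and $\Delta_r^{L^{(r)}}(n)>0$ for $n<N$ by Lemma~\ref{lem2}.
\end{proof}

To verify (\ref{lr}) for the laws (\ref{prod}), we exchange two items, as Rivest \cite{Riv} does in proving (\ref{rivest}). Part (c) below is standard.

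\begin{lemma}\label{lem3}
Let $a_1\geq\cdots\geq a_N$.
\begin{itemize}
\item[\textup{(a)}] If $a_l-a_{l+1}\geq1$, then $X^a$ satisfies \textup{(\ref{lr})} for every $u$ of length $l-1$.
\item[\textup{(b)}] If $a_1-a_2\geq1$, $a_1-a_N>1$ and $\alpha_r>\alpha_{r+1}$, then $X^a$ satisfies \textup{(\ref{strict})}.
\item[\textup{(c)}] Both $\pi^a_i(n)$ and $\pi^L_i(n)$ are nonincreasing in $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i<j$ be items not in $u$. Exchanging $i$ and $j$ maps the lists that begin with $(u,j)$ bijectively onto those that begin with $(u,i)$. If $i$ is in position $k>l$ before the exchange, then the probability (\ref{prod}) is multiplied by
\[
(\alpha_i/\alpha_j)^{a_l-a_k}\geq\alpha_i/\alpha_j.
\]
Summing over these lists proves (a). In the setting of (b), take $l=1$, $i=r$ and $j=r+1$. The displayed inequality is then strict for the lists with $k=N$.

For (c), suppose $i<j$ and $j$ precedes $i$ in $\sigma$. Exchanging them does not decrease (\ref{prod}). Nor does it decrease (\ref{luce}), because the product of the numerators is unchanged and no denominator increases. Apply this to the lists whose first $n$ entries include $j$ but not $i$.
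\end{proof}

\begin{proof}[Proof of \textup{(\ref{weak})}]
For $T$ we have $a_l-a_{l+1}=1$ for all $l<N$, so (\ref{lr}) holds for every $u$ by Lemma~\ref{lem3}(a). For $C$, the same lemma gives (\ref{lr}) when $u$ has length less than $n$. For longer $u$, (\ref{lr}) is an equality by the definition of $C$. Proposition~\ref{prop1} applies in both cases.
\end{proof}

\begin{proof}[Proof of \textup{(\ref{maj})} and \textup{(\ref{miss})}]
Let $X$ be $C$ or $T$, so that $\Delta_r^X(n)\geq0$ for all $r$. By Lemma~\ref{lem3}(c), the $r$ largest coordinates of $\pi^L(n)$ are its first $r$. Their sum is at most $\sum_{i\leq r}\pi^X_i(n)$, and hence at most the sum of the $r$ largest coordinates of $\pi^X(n)$. Both vectors have total $n$, which proves (\ref{maj}). The inequalities (\ref{miss}) follow from (\ref{abel}).

If $\alpha$ is not uniform, choose $r$ with $\alpha_r>\alpha_{r+1}$. The difference $a_1-a_N$ equals $n$ for CLIMB and $N-1$ for transposition. When it exceeds $1$, Lemma~\ref{lem3}(b) and Proposition~\ref{prop1} show that the $r$th term of (\ref{abel}) is positive. This completes the proof of Theorem~\ref{thm1}.
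\end{proof}

We end this section by showing why the draws are compared one at a time. Take $n=N-1$ and $\alpha\propto(2,\ldots,2,1,\varepsilon)$, and consider the odds that the cache omits item $N-1$ rather than item $N$. A likelihood ratio ordering of the cache contents, as in \cite{Yu}, would require these odds to be no larger for CLIMB than for LRU. As $\varepsilon\to0$, the odds divided by $\varepsilon$ tend to
\[
\Bigl(\sum_{k=0}^{N-2}2^{-k}\Bigr)^{-1}\quad\text{for CLIMB},\qquad
\E\int_V^\infty te^{-t}\,dt\quad\text{for LRU},
\]
where $V$ is the maximum of $N-2$ independent exponential variables with rate $2$. The first limit comes from (\ref{prod}) and exceeds $1/2$. The second comes from the exponential representation and tends to $0$ as $N\to\infty$. The ordering therefore fails for large $N$ and small $\varepsilon$.

\section{Proofs of Theorems~\ref{thm2} and~\ref{thm3}}\label{sec3}

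The necessity part of Theorem~\ref{thm2} rests on request distributions that take only two values.

\begin{lemma}\label{lem4}
Let $1\leq m<N$. If $M^a(m)\leq M^L(m)$ for all $\alpha$, then
\[
a_r-a_{m+1}\geq m+1-r,\qquad r=1,\ldots,m.
\]
\end{lemma}

\begin{proof}
Fix $r\leq m$ and $0<\varepsilon<1$. Let $\alpha_i$ be proportional to $1$ for $i\leq r$ and to $\varepsilon$ for $i>r$. Write $J(\sigma)=r-K_{r,m}(\sigma)$ for the number of items $i\leq r$ outside the first $m$ positions. Only the $r$th term of (\ref{abel}) can be nonzero, so the hypothesis gives
\begin{equation}\label{J}
\E J(X^a)\leq\E J(L).
\end{equation}

Call a draw of successive sampling exceptional if it selects an item $j>r$ while some item $i\leq r$ is still available. Given the earlier draws, this has probability at most $N\varepsilon$. If $J(L)\geq1$, then at least $m+1-r$ of the first $m$ draws are exceptional. A union bound over the positions of these draws gives
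\[
\E J(L)\leq r\,2^m(N\varepsilon)^{m+1-r}.
\]

Under (\ref{prod}), the list $(1,\ldots,N)$ has the largest probability, which is therefore at least $1/N!$. Exchanging its entries $r$ and $m+1$ multiplies the probability by $\varepsilon^{a_r-a_{m+1}}$ and produces a list with $J=1$. Hence
\[
\E J(X^a)\geq\varepsilon^{a_r-a_{m+1}}/N!.
\]
Insert both bounds in (\ref{J}) and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Assume (a). Let $X$ consist of the first $n$ entries of $X^a$, followed by successive sampling from the other items. By Lemma~\ref{lem3}(a), $X$ satisfies the hypothesis of Proposition~\ref{prop1}. Since $\pi^X(m)=\pi^a(m)$ for $m\leq n$, statement (b) follows as in the proof of (\ref{maj}).

Assume (b). By Lemma~\ref{lem3}(c), both vectors in (b) are nonincreasing, so $\Delta^a_r(m)\geq0$ for all $r$. Then (\ref{abel}) gives (c). Lemma~\ref{lem4} with $r=m$ shows that (c) implies (a).

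Clearly (c) implies (d). Conversely, if (d) holds, then Lemma~\ref{lem4} with $m=n$ and $r=1$ gives $\sum_{l=1}^n(a_l-a_{l+1})\geq n$. When no term exceeds $1$, every term must equal $1$, and (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $X$ be the list obtained by successive sampling with probabilities $\beta$. Then $t_i(u)$ is proportional to $\beta_i$, so (\ref{lr}) holds. Proposition~\ref{prop1} gives $\Delta_r^X(n)\geq0$ for all $r$, and the majorization follows as before.

The assumptions imply that $\beta$ is nonincreasing. Since $\beta\neq\alpha$, there is a $k$ with $\beta_k/\alpha_k>\beta_{k+1}/\alpha_{k+1}$. For this $k$ we have $\beta_k>\beta_{k+1}$ and, by Proposition~\ref{prop1}, $\Delta^X_k(n)>0$. Write $\pi_i=\pi_i^L(n;\alpha)$. Summing by parts,
\begin{align*}
M^L(n;\alpha)-M^L(n;\beta)
&=\sum_{i=1}^N\beta_i\bigl(\pi^X_i(n)-\pi_i\bigr)+\sum_{i=1}^N(\beta_i-\alpha_i)\pi_i\\
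&=\sum_{r=1}^{N-1}(\beta_r-\beta_{r+1})\Delta^X_r(n)
+\sum_{r=1}^{N-1}(\pi_r-\pi_{r+1})\sum_{i=1}^r(\beta_i-\alpha_i).
\end{align*}
In the last line, the first sum has nonnegative terms and its $k$th term is positive. The differences $\beta_i-\alpha_i$ add up to zero and change sign once, from positive to negative, so their partial sums are nonnegative. Together with Lemma~\ref{lem3}(c), this shows that the second sum is nonnegative.
\end{proof}

\end{document}
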